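\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\def\G{\Gamma}\def\B{\mathcal{B}}\def\F{\mathbb{F}}\def\Q{\mathcal{Q}}
\def\l{\lambda}\def\la{\langle}\def\ra{\rangle}
\def\fq{\mathfrak{q}}\def\fb{\mathfrak{b}}
\def\GL{{\rm GL}}\def\SL{{\rm SL}}\def\PSL{{\rm PSL}}\def\PGL{{\rm PGL}}
\def\PSU{{\rm PSU}}\def\SU{{\rm SU}}\def\Sp{{\rm Sp}}\def\Sz{{\rm Sz}}
\def\GaL{{\rm \Gamma L}}\def\AGaL{{\rm A\Gamma L}}
\def\Hom{{\rm Hom}}\def\End{{\rm End}}\def\Aut{{\rm Aut}}
\def\proof{\noindent{\bf Proof:\quad}}
\def\qed{\hfill\rule{2mm}{2mm}\medskip}

\begin{document}

\title{Symmetric graphs with complete quotients\\ and 2-transitive parts of arbitrary size}
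\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

\medskip
Consider a $G$-symmetric graph $\G$ with an invariant partition into $n$ parts of size $v$, such that the quotient is $K_n$ and the stabiliser of a part is 2-transitive on that part. Gardiner and Praeger studied these graphs when $v\ge n-1$. We drop the restriction on $v$. Apart from finitely many exceptions, we determine all such graphs whose order is not a prime power. For arbitrary order we determine those in which the edges between two parts form a matching, and in particular all the covers of $K_n$. The families that arise include graphs built from invariant quadratic forms on Hamming codes, and Cayley graphs built from a cubic cocycle in characteristic~3.

\section{Introduction}

Let $\G$ be a finite graph with vertex set $V$, and let $G\le\Aut\,\G$. We say that $\G$ is \emph{$G$-symmetric} when $G$ is transitive both on vertices and on arcs. A $G$-invariant partition $\B$ of $V$ gives a quotient graph $\G_\B$, in which two parts are adjacent if an edge joins them. One would like to recover $\G$ from the quotient and from the action on a part. The first case to consider is that of a complete quotient $K_{b+1}$.

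Gardiner and Praeger set up a framework for this problem in \cite{GP1}, and pursued it in \cite{GP2,GP3} under the assumption that the stabiliser $G(B)$ of a part is 2-transitive on $B$. Their theorems resemble Fisher's inequality: either $v=|B|$ is small compared with $b$, or the graph is known. For covers of $K_{b+1}$ they proved that $v\le b+1$, with one exception \cite{GP2}. When some vertex of $B$ has no neighbour in some other part, they found all examples with $v\ge b$ \cite{GP3}. The graphs with small parts were left undetermined in both papers.

Some other special cases have been settled. The antipodal distance-transitive covers of complete graphs satisfy the 2-transitivity assumption, and are classified in \cite{GLP,T}. Symmetric graphs with complete quotients are also known when exactly one vertex of $B$ has a neighbour in a given part \cite{FFXZ}, or exactly one has none (see \cite{CFZ} and its references).

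The closest group-theoretic result is due to Devillers, Giudici, Li, Pearce and Praeger \cite{DGLPP}, who found the almost simple groups that are faithful and 2-transitive on $\B$ and 2-transitive on each part. Part (b) of our theorem is their result, and we include a short proof only to obtain it in the form we need. Later work on innately transitive groups \cite{BDP} and on rank 3 groups \cite{HLZ} allows a non-trivial kernel on $\B$. As in \cite{HLZ}, we divide the analysis according to how this kernel acts on a part. However, a rank 3 group contributes only the complete multipartite graph to our problem. The new content of this paper is the treatment of a non-trivial kernel in arbitrary rank.

\subsection{Notation and parameters}

Throughout, $\G_\B=K_n$ with $n=b+1\ge3$, and the parts have size $v\ge2$. So $G$ is 2-transitive on $\B$, and no edge lies inside a part. The letters $B,C,D$ denote distinct parts and $x$ is usually a vertex of $B$. We write $G(x)$, $G(B)$ and $G(B,C)=G(B)\cap G(C)$ for stabilisers, $G(B)^B$ for the group induced on $B$, and $G_{(B)}$ for the pointwise stabiliser of $B$. The kernel of $G$ on $\B$ is $K$. For a vector space $W$ we put $W^\#=W\setminus\{0\}$.

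As in \cite{GP3}, $k$ is the number of vertices of $B$ having a neighbour in $C$, and each of them has exactly $t$ neighbours there. Thus $\G$ is a \emph{cover} of $K_n$ when $k=v$ and $t=1$. When $k=v$, the \emph{$*$-transform} $\G^*$ joins two vertices in different parts if they are not adjacent in $\G$. The complete multipartite graph with parts $\B$ is $K_{n[v]}$.

The arcs of $\G$ form a self-paired orbit of $G$ on pairs of vertices from different parts. Conversely, every such orbit of a group that is 2-transitive on $\B$ defines a symmetric graph with complete quotient. So a family of examples may be specified by giving either the graphs or the permutation groups.

\subsection{Main result}

The question we address is the following.
\begin{quote}
\emph{Which triples $(\G,G,\B)$ have $\G_\B$ complete and $G(B)^B$ $2$-transitive, when no condition is placed on $v$, $b$, $k$ or $t$?}
\end{quote}
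A few words are needed about the tables.
\begin{enumerate}
\item[$\bullet$] In Tables~\ref{tab1} and~\ref{tab2}, $S$ is the socle of $G$ and is transitive on $V$. The groups of \emph{rank one} are $\PSL(2,q)$ ($q\ge4$), $\PSU(3,q)$ ($q\ge3$), $\Sz(q)$ ($q\ge8$) and ${\rm R}(q)$ ($q\ge27$). For these, $U$ is the normal subgroup of $S(B)$ that is regular on $\B\setminus\{B\}$.
\item[$\bullet$] The group $G(B)^B$ is automatically 2-transitive in lines 1, 3 and 4 of Table~\ref{tab1}. In line 2 it is so when $G(B,C)$ is transitive on $(U/\Phi(U))^\#$, and in line 5 when $G(B)$ induces all automorphisms of $S(B)/S(x)$.
\item[$\bullet$] In Table~\ref{tab2}, $G(x)$ is a point stabiliser in a 2-transitive action of $G(B)$ of the given degree $v$. Some entries yield only $K_{n[v]}$.
\item[$\bullet$] The graphs in Table~\ref{tab3} are defined in Section~\ref{sec-ex}. Each of them, and its $*$-transform, satisfies the hypotheses of the theorem for a suitable group. We do not discuss isomorphisms between the listed graphs.
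\end{enumerate}

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. Let $\G$ be a $G$-symmetric graph with a $G$-invariant partition $\B$ into $n\ge3$ parts of size $v\ge2$. Suppose that $\G_\B=K_n$ and that $G(B)^B$ is $2$-transitive. Then one of the following holds.
\begin{description}
\item[(a)] $\G=K_{n[v]}$, or $G$ is a twisted product (Definition~$\ref{def-tw}$).
\item[(b)] $K=1$, and $G$ is an almost simple group acting as in Table~$\ref{tab1}$ or~$\ref{tab2}$.
\item[(c)] $k=v$, and $\G$ or $\G^*$ is in Table~$\ref{tab3}$.
\item[(d)] $G=N\rtimes H$ and $\G$ is a Cayley graph of $N$, as in Example~$\ref{ex-cay}$.
\item[(e)] $K$ is elementary abelian and regular on each part, $G/K$ is faithful on $K$, and $(G/K,n,v)$ is $(A_6,6,16)$, $(S_6,6,16)$, $(A_7,7,16)$, $(A_8,8,16)$ or $(\PSL(3,2),8,8)$.
\item[(f)] $k=v$, $\gcd(t,v)>1$, $n\le n_0$ and $v<b^2$.
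\item[(g)] $k=v$, the groups $G^\B$ and $G(B)^B$ are affine in the same characteristic $p$, and $p$ divides $t$.
\end{description}
\end{theorem}

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{llll}
Line&$S$&Vertices&$v$\\ \hline
1&$A_n$, $n\ge6$&ordered pairs of points&$n-1$\\
2&rank one&$G(x)=\Phi(U)G(B,C)$&$q$ ($q^2$ for $\PSU$)\\
3&$\PSL(d,q)$, $d\ge3$&point--line or point--hyperplane flags&$\frac{q^{d-1}-1}{q-1}$\\
4&$\PSL(d,q)$, $d\ge3$&point--hyperplane antiflags&$q^{d-1}$\\
5&$\PSL(2,q)$, $\PSU(3,q)$&$S(x)$ normal of index $v$ in $S(B)$&prime\\
 &${\rm R}(q)$, $\Sp(2d,2)$&$S(x)$ normal of index $v$ in $S(B)$&$2$\\ \hline
\end{tabular}
\end{center}
\caption{Infinite families for Theorem~\ref{main}~(b)}\label{tab1}
\end{table}

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{lll|lll|lll}
$S$&$n$&$v$&$S$&$n$&$v$&$S$&$n$&$v$\\ \hline
$A_6$&6&6&$\PSL(3,3)$&13&3&$M_{11}$&12&11, 12\\
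$A_7$&7&6, 10&$\PSL(3,4)$&21&6, 16&$M_{12}$&12&11, 12\\
$A_7$&15&7, 8&$\PSL(3,5)$&31&5&$M_{22}$&22&21\\
$A_8$&8&15&$\PSL(3,8)$&73&28&$M_{23}$&23&22\\
$A_9$&9&15&$\PSL(4,2)$&15&8&$M_{24}$&24&23\\
$\PSL(2,8)$&28&2, 3&$\PSL(5,2)$&31&8&$HS$&176&2, 126\\
$\PSL(2,11)$&11&5, 6&$\Sp(6,2)$&36&8&$Co_3$&276&2\\
$\PSL(3,2)$&7&2&$M_{11}$&11&2, 10&&&\\ \hline
\end{tabular}
\end{center}
\caption{Sporadic actions for Theorem~\ref{main}~(b)}\label{tab2}
\end{table}

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{llllll}
Line&Graph&$n$&$v$&$t$&Conditions\\ \hline
1&Taylor graph&&$2$&$1$&Example~\ref{ex-cov}(i)\\
2&unitary cover&$q^3+1$&prime&$1$&Example~\ref{ex-cov}(ii)\\
3&$\G^+(A)$&$|A|$&$q^{2m}$&$\frac12q^m(q^m+1)$&Example~\ref{ex-A}\\
4&affine lines&$\frac{q^d-1}{q-1}$&$q^{d-1}$&$q$&$d\ge4$\\
5&$\G(0)$&$\frac{q^d-1}{q-1}$&$q^{d-1}$&$q^{d-2}$&$d\ge3$\\
6&$\G(\fq_1)$&$\frac{q^d-1}{q-1}$&$q^{d-1}$&$q^{d-2}$&$d\ge3$, $q\in\{2,3\}$\\
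7&$\G(\fq_Q)$&$\frac{q^d-1}{q-1}$&$q^{d-1}$&$q^{d-2}$&$(d,p)=(3,3)$ or $(4,2)$\\ \hline
\end{tabular}
\end{center}
\caption{Graphs for Theorem~\ref{main}~(c); $q$ is a power of $p$ in line 7}\label{tab3}
\end{table}

Case (f) contains only finitely many graphs, and in case (g) the order of $\G$ is a prime power. Hence:

\begin{corollary}
If $|V|$ is not a prime power then, with finitely many exceptions, one of {\rm(a)--(e)} holds. If $k<v$ or $\gcd(t,v)=1$, and in particular if $\G$ is a cover, then one of {\rm(a)--(e)} holds without exception.
\end{corollary}

So the restriction on $v$ is removed altogether in the settings of both \cite{GP2} and \cite{GP3}. We do not enumerate the graphs in (f), and case (g) remains open.

Section~\ref{sec-ex} describes the examples, and Section~\ref{sec-ker} reduces the proof to three cases. We treat $K=1$ in Section~\ref{sec-triv}, a kernel that is faithful on a part in Sections~\ref{sec-faith} and~\ref{sec-pp}, and an unfaithful kernel in Section~\ref{sec-unf}.

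\section{Examples and constructions}\label{sec-ex}

\subsection{Twisted products}

\begin{definition}\label{def-tw}{\rm
Let $X$ and $Y$ be 2-transitive groups on sets $I$ and $\Delta$, and let $\phi:X\to J$ and $\psi:Y\to J$ be epimorphisms. The \emph{twisted product} is the group $G=\{(g,g'):\phi(g)=\psi(g')\}$ acting on $I\times\Delta$, with parts $\{i\}\times\Delta$.
}\end{definition}

The group induced on a part is $\psi^{-1}(\phi(X(i)))$. This is all of $Y$ if $\ker\phi\ne1$, since $\ker\phi$ is then transitive. The orbits on pairs $((i,\delta),(j,\epsilon))$ with $i\ne j$ and $\delta\ne\epsilon$ correspond to the double cosets $\phi(X(i,j))\backslash J/\psi(Y(\delta,\epsilon))$, and likewise when $\delta=\epsilon$. So all the graphs can be obtained from the list of 2-transitive groups. For $J=1$ they are $v\cdot K_n$ and $K_n\times K_v$.

\subsection{Covers and Cayley graphs}

\begin{example}\label{ex-cov}{\rm
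(i) A double cover of $K_n$ is determined by its two-graph, the set of triangles that do not lift to triangles. By a \emph{Taylor graph} we mean the cover belonging to a two-graph that is neither empty nor complete and has a 2-transitive group. Taylor \cite{T} showed that these are the Paley, unitary, Ree, symplectic, orthogonal, Higman--Sims and Conway two-graphs and their complements.

(ii) Let $v$ be an odd prime dividing $q+1$, modulo which the characteristic of $\F_q$ is a primitive root. The vertices of the \emph{unitary cover} are the non-zero isotropic vectors of a 3-dimensional unitary space over $\F_{q^2}$, taken modulo $v$th powers of scalars. Two vertices are adjacent when their inner product is a non-zero $v$th power. These graphs occur in \cite{GLP}.
}\end{example}

\begin{example}\label{ex-cay}{\rm
Let $W$ and $M$ be elementary abelian $p$-groups, let $q$ be a power of $p$, and let $c:W\times W\to M$ be one of the following maps.
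\begin{enumerate}
\item[(i)] $c(u,w)=\pi(\la u,w\ra)$, where $W$ is a symplectic space over $\F_q$ and $\pi:\F_q\to M$ is additive and onto.
\item[(ii)] $c(u,w)=u\times w$, where $W=M=\F_q^3$.
\item[(iii)] $c(u,w)=\la u,w\ra(u-w)$, where $W=M=\F_q^2$, $p=3$ and $\la u,w\ra=\det(u,w)$.
\end{enumerate}
The rule $(u,a)(w,a')=(u+w,a+a'+c(u,w))$ makes $W\times M$ into a group $N$. In (iii), associativity comes from $\la u,w\ra z+\la w,z\ra u+\la z,u\ra w=0$. Let $H\le\GL(W)\times\GL(M)$ preserve $c$, be faithful on $W$, and be transitive on $W^\#$ and on $M^\#$. We add one more family.
\begin{enumerate}
\item[(iv)] $p$ is odd, $N=(\mathbb Z/p^2\mathbb Z)^e$, $M=pN$, and $H\le\Aut\,N$ acts faithfully on $W=N/M$ as a transitive linear group of type I or IV (see Section~\ref{sec-ker}).
\end{enumerate}
In each case $G=N\rtimes H$ acts on $N$, and the parts are the cosets of $M$. The graphs are the Cayley graphs whose connection set is an inverse-closed $H$-orbit outside $M$. In (i)--(iii) the orbit $W^\#\times\{0\}$ gives a cover; in (i) with $\pi$ the identity it is the Thas--Somma graph of \cite{GLP}. In (iv) the Teichm\"uller units of the Galois ring give a cover.
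}\end{example}

\subsection{Graphs from forms}

\begin{example}\label{ex-A}{\rm
Let $q\ge4$ be even and let $\la\,,\ra$ be a symplectic form on $\F_q^{2m}$. For $\alpha\in\F_q$, let $\Q_\alpha$ be the set of quadratic forms with polar form $\alpha\la\,,\ra$. Let $A\subseteq\F_q$ be a set on which its stabiliser in $\AGaL(1,q)$ is 2-transitive. The graph $\G^+(A)$ has parts $\Q_\alpha$ for $\alpha\in A$. Two forms in different parts are adjacent when their difference is hyperbolic. The group $\Q_0\rtimes\Sp(2m,q)$ is 2-transitive on each part and has two orbits on each $\Q_\alpha\times\Q_\beta$. Translations, scalars and field automorphisms induce the required permutations of $A$.
}\end{example}

For the remaining examples let $E=\F_q^d$ with $d\ge3$, and let $L=\SL(d,q)$. The parts are indexed by the 1-spaces $\la x_1\ra,\dots,\la x_n\ra$ of $E$. The graph of \emph{affine lines} has the lines of the affine space $E$ as vertices and the parallel classes as parts. Two lines are adjacent if they meet in a point. It and its $*$-transform are symmetric under $E\rtimes L$.

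Let $F$ be the $n$-dimensional space generated by symbols $[x]$, for $x\in E^\#$, subject to $[\l x]=\l[x]$. Let $R$ be the kernel of the map $F\to E$ sending $[x]$ to $x$. Thus $R$ is the Hamming code.

\begin{definition}{\rm
Let $\fq$ be a quadratic form on $F$ with polar form $\fb$. The vertices of $\G(\fq)$ are the pairs $(x,\varphi)\in E^\#\times E^*$ with $\varphi(x)=\fq([x])$, where $(x,\varphi)$ is identified with $(\l x,\l\varphi)$. For independent $x$ and $y$,
\[
(x,\varphi)\sim(y,\psi)\quad\Longleftrightarrow\quad\varphi(y)+\psi(x)=\fb([x],[y]).
\]
}\end{definition}

\begin{lemma}\label{lem-R}
Two forms $\fq$ and $\fq'$ agree on $R$ if and only if there are $f_i\in E^*$ such that $(x_i,\varphi)\mapsto(x_i,\varphi+f_i)$ is an isomorphism from $\G(\fq)$ to $\G(\fq')$.
\end{lemma}

\proof
This map is an isomorphism exactly when
\[
(\fq'-\fq)\Big(\sum\l_i[x_i]\Big)=\sum_i\l_if_i\Big(\sum_j\l_jx_j\Big).
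\]
The forms on the right are the sums of products of two linear forms of which one vanishes on $R$. These are precisely the quadratic forms vanishing on $R$.\qed

This use of linear dependencies is analogous to the description of stresses in rigidity theory \cite{BR}. An alternating form $f$ on $E$ acts on $\G(\fq)$ by $(x,\varphi)\mapsto(x,\varphi+f(x,\cdot))$. These maps are transitive on the edges between two parts. If $\fq|_R$ is $L$-invariant then, by the lemma, each element of $L$ also lifts to an automorphism. In that case $\G(\fq)$ and its $*$-transform are symmetric with 2-transitive parts. Multiplying $\fq$ by a non-zero scalar gives an isomorphic graph.

\begin{example}\label{ex-q}{\rm
(i) For $q\in\{2,3\}$ the form $\fq_1=\sum\l_i^2$ is $L$-invariant, and $\G(\fq_1)$ is a graph on antiflags. For $q=2$ the form $\fq_2=\sum_{i<j}\l_i\l_j$ is also invariant, and $\G(\fq+\fq_2)=\G(\fq)^*$.

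(ii) Let $(d,p)=(3,3)$ or $(4,2)$. For a homogeneous polynomial $Q$ of degree $2p$ on $E$, let $Q'(x,y)$ be the part of $Q(x+y)$ of bidegree $(p,p)$. Define $\fq_Q$ by
\[
\fq_Q\Big(\sum\l_i[x_i]\Big)^p=\sum_i\l_i^{2p}Q(x_i)+\sum_{i<j}(\l_i\l_j)^pQ'(x_i,x_j).
\]
If $Q=\xi^p\eta$ with $\xi$ linear, the right side is $\xi(\sum\l_ix_i)^p\sum\l_j^p\eta(x_j)$, which vanishes on $R$. From now on let $Q=(X_1\cdots X_d)^{p-1}$. It spans the top degree of $\F_q[X_1,\dots,X_d]/(X_1^p,\dots,X_d^p)$, on which the perfect group $L$ acts trivially. Hence $\fq_Q|_R$ is $L$-invariant. It is not zero, since it takes the value $1$ on $[e_1]+\dots+[e_d]-[e_1+\dots+e_d]$.
}\end{example}

\section{The kernel of the action on the parts}\label{sec-ker}

We use four known results. The first, second and fourth depend on the classification of finite simple groups.

\medskip\noindent{\bf (F1)} \cite{C,DM}. Every non-trivial normal subgroup of a 2-transitive group contains the socle $S$. Either $S$ is elementary abelian and regular (the \emph{affine} case), or it is simple, primitive and not regular. In the second case $S$ is $A_n$, $\PSL(d,q)$, $\Sp(2d,2)$ with $d\ge3$, or a group of rank one, in its usual action; or else $(S,n)$ occurs in Table~\ref{tab2}. There are at most two such actions of $S$ of any given degree. We regard $A_5$ on five points as $\PSL(2,4)$. For rank one, $S(B)=U\rtimes T$, where $T=S(B,C)$ is cyclic and acts irreducibly and non-trivially on $U/\Phi(U)$. In all cases $S(B)/S(B)'$ is cyclic. Schur multipliers are taken from \cite{Atlas}.

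\medskip\noindent{\bf (F2)} (Hering; see \cite[Appendix 1]{L}). Let $|W|=p^e$. A \emph{transitive linear group}, that is, a group $H\le\GL(W)$ that is transitive on $W^\#$, has one of the following types.
\begin{enumerate}
\item[I.] $H\le\GaL(1,p^e)$.
\item[II.] $W=\F_q^m$, and $H\le\GaL(m,q)$ has a normal subgroup $H_1$ equal to $\SL(m,q)$ ($m\ge2$, $q^m>4$), $\Sp(m,q)'$ ($m\ge4$), $G_2(q)'$ ($m=6$, $q$ even) or $A_7$ ($m=4$, $q=2$).
\item[III.] $|W|=3^4$, and $H\le\GaL(2,9)$ has a normal subgroup $H_1=\SL(2,5)$.
\item[IV.] $e=2$, $p\le59$ and $p\nmid|H|$; or $|W|=3^4$ and $H$ has a normal subgroup $2^{1+4}$ whose quotient is a subgroup of $S_5$ of order divisible by $5$; or $|W|=3^6$ and $H=\SL(2,13)$.
\end{enumerate}
Such a group is a primitive linear group, has $O_p(H)=1$, and is also transitive on the non-zero linear functionals.

\medskip\noindent{\bf (F3)} \cite{Bell,JP}. In type II, $H^1(H_1,W)$ has order $q$ if $q$ is even and $H_1$ is $\SL(2,q)$, $\Sp(m,q)'$ or $G_2(q)'$. It has order $2$ for $\SL(3,2)$, and is trivial otherwise.

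\medskip\noindent{\bf (F4)} \cite{Gl,LZ}. Let $p$ be odd and let $N$ be a $p$-group on which $\Aut\,N$ has three orbits. Then either $N\cong(\mathbb Z/p^2\mathbb Z)^e$, or $N$ has exponent $p$ and its commutator map $N/N'\times N/N'\to N'$ is equivalent to the map (i) or (ii) of Example~\ref{ex-cay}.

\medskip
From now on $(\G,G,\B)$ satisfies the hypotheses of Theorem~\ref{main}. A \emph{transversal} is a set meeting each part once.

\begin{lemma}\label{lem-tw}
If $G$ preserves a partition of $V$ into transversals, then $G$ is a twisted product. This happens if some normal subgroup is transitive on $\B$ but not on $V$.
\end{lemma}

\proof
Let $\Delta$ be the partition. Then $V=\B\times\Delta$, and $G$ is a subdirect product of the 2-transitive groups $G^\B$ and $G^\Delta$, so Goursat's lemma applies. If $X$ is a normal subgroup as described, then $X(B)^B$ is an intransitive normal subgroup of $G(B)^B$. It is therefore trivial, and the $X$-orbits are transversals.\qed

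\begin{lemma}\label{lem-as}
Suppose that $K\ne1$. Then $k=v$, and either $G(B)^B$ is affine or Theorem~$\ref{main}$~(a) holds.
\end{lemma}

\proof
Let $M_0\le K$ be a minimal normal subgroup of $G$, and let $T$ be the socle of $G(B)^B$. Then $M_0^B$ is a non-trivial characteristically simple normal subgroup of $G(B)^B$, so $M_0^B=T$. In particular $K$ is transitive on each part, and $k=v$.

Suppose that $T$ is non-abelian. On each part exactly one simple factor of $M_0$ acts non-trivially. As $G^\B$ is primitive, these factors are either all different or all equal. If they are different, then $M_0$ is transitive on $B\times C$ and $\G=K_{n[v]}$. Otherwise $M_0\cong T$. Equivalence of its actions on the parts is a $G$-invariant relation on $\B$ with at most two classes, so it has one class, because $n\ge3$. Thus each $M_0(x)$ fixes exactly one vertex in every part, and the fixed point sets form an invariant partition into transversals.\qed

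Suppose now that $K\ne1$ and that $G(B)^B$ is affine, with $v=p^e$. Let $N_B$ be its translation group, and let $M$ consist of the elements of $K$ that act as translations on every part. Then $M$ is an elementary abelian normal subgroup of $G$. It contains $M_0$, so $M^B=N_B$. We write $M$ and its action additively.

\begin{lemma}\label{lem-match}
If $p\nmid t$, then $K_{(B)}=1$ and $G$ preserves a cover $\G_0$ of $K_n$ with parts $\B$.
\end{lemma}

\proof
For $x\in B$, let $\mu_{BC}(x)$ be the barycentre of the $t$ neighbours of $x$ in the affine space $C$. The maps $\mu_{BC}$ are permuted by $G$. They commute with $K$, so they are bijections and $K_{(B)}=1$. Hence $M$ is regular on each part. Put $y=\mu_{BC}(x)$. If the neighbours of $x$ in $C$ are $y+\Phi$, where $\Phi\subseteq M$, then those of $y$ in $B$ are $x-\Phi$. So $\mu_{CB}(y)=x$, and the pairs $\{x,\mu_{BC}(x)\}$ are the edges of a cover.\qed

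\section{$K$ trivial}\label{sec-triv}

\begin{proposition}[compare \cite{DGLPP}]\label{prop-triv}
If $K=1$, then Theorem~$\ref{main}$~(a) or (b) holds.
\end{proposition}

\proof
By Lemma~\ref{lem-tw} we may assume that the socle $S$ of $G$ is transitive on $V$. Then $S$ is simple, and $S(B)^B$ contains the socle of $G(B)^B$. Unless $S$ has rank one or is $\PSL(d,q)$ in its usual action, either $G(B)$ is almost simple or $S=\PSL(2,8)$ and $G(B)=9{:}6$. Its 2-transitive actions can then be read from (F1). They give line 1 of Table~\ref{tab1}, the symplectic case of line 5, and entries of Table~\ref{tab2}.

Let $S$ have rank one. If $U^B\ne1$, then $U^B$ is regular and equals $U/\Phi(U)$. The group $T$ fixes a unique vertex $x\in B$, and $G(B,C)$ normalises $T$. So $G(x)=\Phi(U)G(B,C)$, as in line 2. If $U^B=1$, then $S(B)^B$ is cyclic, so $v$ is a prime dividing $|T|$, and $v-1$ divides $|G:S|$. For the Suzuki and Ree groups $|G:S|$ is odd, and for the Suzuki groups so is $|T|$. This gives line 5.

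Let $S=\PSL(d,q)$ with $d\ge3$. Write $S(B)=U\rtimes L_0$, where $U$ is irreducible of order $q^{d-1}$ and $L_0$ is a Levi subgroup. If $U^B\ne1$, then $U$ is regular on $B$ and $S(x)$ is a complement to $U$. By (F3), $H^1(L_0,U)=0$ unless $(d,q)=(4,2)$, or $d=3$ and $q\ge4$ is even. In the latter case the centre of $L_0$ acts non-trivially on $U$ when $q>4$, and again $H^1(L_0,U)=0$. So $S(x)$ is conjugate to $L_0$ and line 4 holds, unless $(d,q)$ is $(4,2)$ or $(3,4)$. These two cases are in Table~\ref{tab2}.

Finally let $U^B=1$. If $(d,q)$ is $(3,2)$ or $(3,3)$, then $L_0$ is $S_3$ or $\GL(2,3)$. Its 2-transitive actions give line 3, an entry of Table~\ref{tab2}, or the cyclic case below. Otherwise $L_0'$ is quasisimple. If it is non-trivial on $B$, then $G(B)^B$ lies between $\PGL(d-1,q)$ and ${\rm P\Gamma L}(d-1,q)$. By (F1), either line 3 holds or $(d,q,v)$ is one of $(3,4,6)$, $(3,5,5)$, $(3,8,28)$, $(4,2,8)$, $(5,2,8)$. In the remaining case $S(B)^B$ is cyclic, and $V$ is the set of non-zero vectors modulo a group of scalars. Since $\SL(d,q)$ is transitive on independent pairs, $\G=K_{n[v]}$.\qed

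\section{$K$ faithful on a part}\label{sec-faith}

In this section and the next we assume that $K\ne1$, that $G(B)^B$ is affine, that $K_{(B)}=1$, and that $\G\ne K_{n[v]}$. So $M$ is regular on each part, $G(B)=M\rtimes G(x)$, and $G(x)$ is transitive on $M^\#$.

\begin{proposition}\label{prop-KM}
If $K\ne M$, then $G$ is a twisted product, or $\G$ or $\G^*$ is $\G^+(A)$.
\end{proposition}

\proof
The group $K(x)$ acts faithfully on $M$ as a normal subgroup of a transitive linear group. It therefore fixes no vector of $M^\#$, and at most one vertex of any part. If the actions of $K$ on the parts are all equivalent, the fixed point sets of the groups $K(x)$ are transversals and Lemma~\ref{lem-tw} applies.

Otherwise these actions are pairwise inequivalent, by primitivity. So $|H^1(K/M,M)|\ge n\ge3$. A non-trivial $O_{p'}(K/M)$ would have no fixed vectors and would force this group to vanish. Hence, by (F2), $K/M$ contains a simple group $H_1$ of type II as a normal subgroup. Restriction of $H^1$ to $H_1$ is injective. By (F3), $q\ge4$ is even and $H_1$ is $\Sp(2m,q)$ with $m\ge1$, or $G_2(q)$.

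Let $K_1=M\rtimes H_1$, a normal subgroup of $G$, and identify $M$ with $\Q_0$. Since $H_1$ fixes no non-zero quadratic form, the sets $\Q_\alpha$ realise all $q$ classes in $H^1(H_1,M)$. So, as a $K_1$-set, $V$ is the union of the $\Q_\alpha$ for $\alpha$ in some set $A$. Conjugation by $G$ permutes the $q$ classes by semilinear affine maps, and is 2-transitive on $A$. The group $H_1$ is transitive on the hyperbolic forms and on the elliptic forms in each $\Q_\alpha$ with $\alpha\ne0$; for $G_2(q)$ see \cite{LPS}. Thus $K_1$ has two orbits on $B\times C$. They have different sizes, so $t$ determines which one consists of arcs.\qed

\begin{proposition}\label{prop-central}
Suppose that $K=M$. Then one of the following holds: $G$ is a twisted product; $\G$ or $\G^*$ is in line $1$ or $2$ of Table~$\ref{tab3}$; Theorem~$\ref{main}$~(e) holds; or $v\ge3$, and the socle of $G/M$ is a $p$-group that centralises $M$.
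\end{proposition}

\proof
If $v=2$, then $\G$ is a double cover whose two-graph admits $G^\B$. An empty or complete two-graph gives an invariant partition into two transversals, and any other gives a Taylor graph. So let $v\ge3$. Put $\bar G=G/M=G^\B$, and let $S$ be its socle.

Suppose first that $S$ does not centralise $M$. Then $\bar G$ is a transitive linear group on $M$, and so is $\bar G(B)$. If $S$ were abelian, it would be a $p'$-group, and it would be cyclic because $\bar G$ is a primitive linear group. Then $n$ would be prime and the cyclic group $\bar G(B)$ of order $n-1$ would be regular on $M^\#$. This gives $v=n$, which is impossible. So $S$ is a simple group $H_1$ of type II. As $O_p(\bar G(B))=1$, the group $S(B)$ is not parabolic. We compare (F1) with (F2), using that $v-1$ divides $|\bar G(B)|$ and that ${\rm O}^\pm(2d,2)$ is not transitive on non-zero vectors. Only the cases in (e) remain.

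Now let $S$ centralise $M$, and let $N$ be its preimage in $G$. If $S$ is abelian of order prime to $p$, then $N=M\times O_{p'}(N)$ and Lemma~\ref{lem-tw} applies. So we may assume that $S$ is simple and, by the same lemma, that the perfect group $N'$ is transitive on $V$. The group $N'(B)$ centralises $M$, so it acts on $B$ by translations. This gives an epimorphism $\theta_B:N'(B)\to M$.

Either $N'\cap M=1$, in which case $M$ is a quotient of $S(B)/S(B)'$, or $M\le N'$. In the latter case $M$ is a quotient of the multiplier of $S$. Moreover $p$ then divides $n$, by Gasch\"utz's theorem, since $N(B)=M\times N(x)$. The only non-cyclic multipliers that occur are those of $\PSL(3,4)$ and $\Sz(8)$. There the odd part is cyclic and $n$ is odd. Hence $v=p$ is an odd prime, and $S$ is $\PSL(d,q)$, a group of rank one, $A_6$ with $n=6$, or $A_7$ with $n=15$. As $p-1$ divides $|\bar G:S|$, we may discard $A_7$ and the Suzuki and Ree groups. Also $t<p$, so the cover $\G_0$ exists, and $\theta_B=\theta_C$ on $N'(B,C)$.

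If $S=A_6$ and $n=6$, then going round a triangle $B,C,D$ in $\G_0$ is translation by some $h\in M$. An element of $N$ that fixes $D$ and interchanges $B$ and $C$ both centralises and inverts $h$. So $h=0$ for every triangle, and the components of $\G_0$ are transversals.

In the other cases $N'$ is a quotient of $\SL(d,q)$ or $\SU(3,q)$. Then $\theta_B(g)=\theta(\l)$, where $\l$ is the scalar by which $g$ acts on the 1-space $B$ and $\theta$ is a character of order $p$. The pairs of scalars induced on $B$ and $C$ are arbitrary for $\SL(d,q)$ with $d\ge3$, and are $(\l,\l^{-1})$ for $\SL(2,q)$. In both cases $\theta_B\ne\theta_C$, a contradiction.

For $\SU(3,q)$ the pairs are $(\l,\l^{-q})$, so $p$ divides $q+1$. Thus $V$ is the set of non-zero isotropic vectors modulo $p$th powers. Only field automorphisms can act non-trivially on $N'(B)/N'(x)$, which gives the primitive root condition. The arcs of $\G_0$ are the pairs whose inner product lies in one coset of the $p$th powers. Reversing an arc inverts this coset, so it is the trivial one and $\G_0$ is the unitary cover. Finally $G(B)=N(B)G(B,C)$, so $G(B,C)$ is transitive on $M^\#$. Hence $\G$ is $\G_0$ or $\G_0^*$.\qed

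\section{$K$ faithful on a part, with $|V|$ a prime power}\label{sec-pp}

Here we treat the last case of Proposition~\ref{prop-central}, assuming that $p\nmid t$. Let $W$ be the socle of $G/M$ and let $N$ be its preimage. Then $N$ is a regular normal $p$-subgroup with $M\le Z(N)$, and $G=N\rtimes H$ where $H=G(x)$. The group $H$ is a transitive linear group on $W$, and is transitive on $M^\#$.

For $w\in W^\#$, let $s(w)$ be the element of the coset $w$ that takes $x$ to a neighbour in $\G_0$. Put $s(0)=1$. The map $s$ commutes with $H$, and $s(-w)=s(w)^{-1}$.

\begin{lemma}\label{lem-H1}
If $H$ has type I or IV, then $H^1(H,\Hom(W,M))=0$.
\end{lemma}

\proof
In type I let $|W|=p^a$ and $H_0=H\cap\GL(1,p^a)$. This $p'$-group has order at least $(p^a-1)/a$, so it lies in no proper subfield. The cohomology group equals $H^1(H/H_0,\Hom_{H_0}(W,M))$. The coefficients form a vector space over $\F_{p^a}$ on which the Galois group $H/H_0$ acts semilinearly. So the group vanishes, by the additive form of Hilbert's Theorem 90.

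In type IV there is nothing to prove if $p\nmid|H|$. For $\SL(2,13)$ the module $W$ is projective. If $X=2^{1+4}$ is normal in $H$, then $|M|\le|H|+1<3^8$, so $\Hom_X(W,M)$ has dimension at most 1. The result follows because $H/X$ is a $3'$-group, $A_5$ or $S_5$.\qed

\begin{proposition}\label{prop-pp}
Under these assumptions, $G$ is a twisted product or is as in Example~$\ref{ex-cay}$.
\end{proposition}

\proof
If $p=2$, then each $s(w)$ has order at most 2, so $N$ is elementary abelian. Suppose that $p$ is odd and $N$ is not elementary abelian. Then $M=\Phi(N)$, and $H$ together with the central automorphisms $\Hom(W,M)$ has three orbits on $N$. So (F4) applies.

Let $N=(\mathbb Z/p^2\mathbb Z)^e$, written additively. In types II and III some $g\in H$ of order $p$ has $(g-1)^2=0$ on $W$. Choose $u\in N$ such that $u(g-1)$ has non-zero image $w\in W$, and write $u(g-1)=s(w)+pa$. As $g$ fixes $s(w)$,
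\[
0=u(g^p-1)=p\,s(w)+p\,a(g-1)^{p-1}=p\,s(w),
\]
which is false. So $H$ has type I or IV, and we have Example~\ref{ex-cay}(iv).

We may now assume that $N$ has exponent $p$. Give $N$ the addition $a+a'=aa'[a',a]^{1/2}$ if $p$ is odd, and its own operation if $p=2$. This makes $N$ an $\F_pH$-module $\Lambda$ with $\Lambda/M=W$. Suppose that $\Lambda$ splits over $M$. If $N$ is abelian, then Lemma~\ref{lem-tw} applies. If not, then $N$ is $W\times M$ with $c$ equal to half the commutator map, and (F4) gives Example~\ref{ex-cay}(i) or (ii).

So assume that $\Lambda$ does not split. By Lemma~\ref{lem-H1}, $H$ has type II or III. Put
\[
c(u,w)=s(u)+s(w)-s(u+w)\in M.
\]
Then $c\ne0$, and $\Lambda$ is $W\times M$ with addition twisted by $c$ and with $H$ acting diagonally. The map $c$ is $H$-equivariant and is a symmetric function of the three vectors $u$, $w$, $-u-w$. It vanishes when one of them is zero, and
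\begin{equation}\label{cocycle}
c(u,w)+c(u+w,z)=c(w,z)+c(u,w+z).
\end{equation}

Apply (F2) to the group induced on $M$. It shows that $H_1$ is trivial on $M$, or that $M$ is $W$ twisted by an automorphism of $H_1$. (For $\SL(2,3)$ this is checked directly.) In the second case $M$ is $W$, or $W^*$, or the twist of $W$ by a graph automorphism of $\Sp(4,2^f)'$. If $q=2$, then $|H:H_1|\le2$ and $v\ge4$, so $H_1$ is non-trivial on $M$.

In type II we distinguish the \emph{linear} case, where $H_1$ is $\SL(m,q)$ with $m\ge3$ or $A_7$, from the \emph{symplectic} case, which covers the other groups. Call $(u,w)$ \emph{generic} if $u,w$ are independent in the linear case, or if $\la u,w\ra\ne0$ in the symplectic case.

\medskip\noindent\emph{Step 1: an $H_1$-equivariant map with the other properties of $c$ is zero if it vanishes on generic pairs.}\quad
Let $(u,w)$ be non-generic with $u,w,u+w\ne0$. In the linear case take $z\notin\la u\ra$ in (\ref{cocycle}). In the symplectic case with $q>2$, take $z$ orthogonal to none of $u,w,u+w$. In both cases the other three terms vanish.

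Now let $q=2$ in the symplectic case. Take $a\ne0$ and $w,z\in a^\perp$ with $\la w,z\ra=1$. Then (\ref{cocycle}) with $u=a+w$ gives $c(a,w)=c(a,z)$. So for $w\in a^\perp\setminus\la a\ra$ the value $c(a,w)$ depends only on $a$, and by symmetry only on $w$. The orthogonality graph on $W^\#$ is connected, so the value is constant. It is fixed by $H_1$ and hence is zero.

\medskip\noindent\emph{Step 2: $H_1$ trivial on $M$.}\quad
If $p$ is odd, some element of $H_1$ maps $(u,w)$ to $(-u,-w)$. Since $c(-u,-w)=-c(u,w)$, we get $c=0$. So $p=2$ and $q\ge4$. In the linear case $c$ is constant on generic pairs. The constant is fixed by $H$, so $c=0$ again.

In the symplectic case $H_1$ is transitive on the pairs with a given non-zero value of $\la u,w\ra$ (for $G_2(q)$ see \cite{LPS}). So $c(u,w)=g(\la u,w\ra)$ on generic pairs. By (\ref{cocycle}), $\pi(\rho)=g(\xi+\rho)+g(\xi)$ is independent of $\xi\notin\{0,\rho\}$. It follows that $\pi$ is additive and that $g=\pi+\gamma$ for a constant $\gamma$. By Step 1, $c(u,w)=\pi(\la u,w\ra)+\gamma$ whenever $u,w,u+w\ne0$. Taking $w\in\la u\ra$ shows that $H$ fixes $\gamma$, so $\gamma=0$. The image of $\pi$ is $H$-invariant and non-zero. This is Example~\ref{ex-cay}(i).

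\medskip\noindent\emph{Step 3: the linear case, with $H_1$ non-trivial on $M$.}\quad
For generic $(u,w)$ the vector $c(u,w)$ is fixed by $H_1(u,w)$. The fixed space of this group in $W$ is $\la u,w\ra$, the span of $u$ and $w$. Its fixed space in $W^*$ is zero unless $m=3$, when it is spanned by $u\times w$. (For $A_7$ the group is transitive on the twelve vectors outside the span.)

If $M=W$, equivariance and symmetry give $c(u,w)=\alpha(u+w)$ on generic pairs. Then (\ref{cocycle}) for three independent vectors gives $\alpha=0$. So $M=W^*$, $m=3$ and $c(u,w)=\alpha\,u\times w$ on generic pairs, with $\alpha\ne0$. Symmetry forces $p=2$, and Step 1 gives Example~\ref{ex-cay}(ii).

\medskip\noindent\emph{Step 4: the symplectic case, with $H_1$ non-trivial on $M$.}\quad
Let $(u,w)$ be generic, spanning $\Pi$. The stabiliser of $\Pi$ contains $\SL(2,q)\times J$, where the first factor induces $\SL(\Pi)$ and $J$ has fixed space $\Pi$. Here $J$ is $\Sp(m-2,q)$, or $\SL(2,q)$ in the case of $G_2(q)$ \cite{LPS}. (When $q=2$ we use only the elements of odd order in these groups.) On the graph twist $J$ fixes no non-zero vector. So $M=W$ and $c(u,w)\in\Pi$.

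An element of order 3 in the first factor permutes $u,w,-u-w$, and so fixes $c(u,w)$. It fixes a non-zero vector of $\Pi$ only if $p=3$, and then its fixed space is spanned by $u-w$. Hence $p=3$ and $c(u,w)=g(\la u,w\ra)(u-w)$ on generic pairs, where $g:\F_q^\#\to\F_q$ is odd.

Put $\xi=\la u,w\ra$ and $z=w-(\eta/\xi)u$, where $\eta\ne0,-\xi$. The coefficient of $u$ in (\ref{cocycle}) gives
\[
(\xi+\eta)g(\xi+\eta)=\eta g(\eta)+(\xi-\eta)g(\xi).
\]
Interchanging $\xi$ and $\eta$ shows that $\eta g(\xi)=\xi g(\eta)$. So $g(\xi)=\alpha\xi$ with $\alpha\ne0$. If $m\ge4$, take independent $u,w,z$ with $\la u,w\ra=\la w,z\ra=\la u,z\ra=1$. Then (\ref{cocycle}) reads $\alpha(u-w+z)=0$, which is impossible. Thus $m=2$, and by Step 1, $c$ is a multiple of the map in Example~\ref{ex-cay}(iii). The element $-1\in H_1$ fixes all commutators and negates $M$. So $N$ is abelian and $N=\Lambda$.

\medskip\noindent\emph{Step 5: type III.}\quad
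By Step 2 we have $M\cong W$ as $H_1$-modules, and $N=\Lambda$ as in Step 4. The 3-block of $\SL(2,5)$ containing $W$ has Brauer tree a path with vertices of degrees $2,4,2$. Hence ${\rm Ext}^1_{\F_3H_1}(W,W)$ has order $9$. The module $\Lambda_0$ of Example~\ref{ex-cay}(iii) with $q=9$ gives a non-zero class in it, since a transvection $g$ has $(g-1)^2\ne0$ on $\Lambda_0$. Every non-zero class is a multiple of this one by an element of $\End_{H_1}(W)=\F_9$.

As $|H:H_1|$ is a power of 2, restriction of extension classes to $H_1$ is injective. So we may identify $M$ with the submodule of $\Lambda_0$ in such a way that $\Lambda$ and $\Lambda_0$ have the same class for $H_1$. An element of $H$ then has two actions on $M$, differing by a scalar. Both preserve this class, so the scalar is 1. Hence $\Lambda\cong\Lambda_0$ as $H$-modules.\qed

\section{$K$ unfaithful on a part}\label{sec-unf}

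We now assume that $G(B)^B$ is affine, that $K_{(B)}\ne1$, and that $\G\ne K_{n[v]}$. By Lemma~\ref{lem-match}, $p$ divides $t$. We first show that $M$ is small. This forces $G^\B$ to be projective, and leaves two possible modules. We then determine how the parts can be joined.

If $M_{(B)}$ were trivial, then $K_{(B)}$ would centralise $M$, and so would lie in $M$. Hence $M_{(B)}\ne1$. Let $A(B,C)\le N_B$ be the group induced on $B$ by $M_{(C)}$. It is non-zero by 2-transitivity, and it is proper because $\G\ne K_{n[v]}$. Put
\[
N_{BC}=M/(M_{(B)}+M_{(C)})\cong N_B/A(B,C).
\]
Let $Y$ be the transitive linear group induced by $G(B)$ on $N_B$. The subspaces $A(B,C)$, for $C\ne B$, form a $Y$-orbit $\Omega$, and $K$ fixes each of them.

\begin{lemma}\label{lem-dim}
We have $v<b^2$, $C_G(M)=M$ and $\dim M\le e(\log_2v+2)$.
\end{lemma}

\proof
Let $|A(B,C)|=p^a$. The members of $\Omega$ cover $N_B$, and their annihilators cover its dual. So $b\ge|\Omega|>\max(p^{e-a},p^a)$, and $v<b^2$. The subgroups $M_{(B)}$ are distinct, so $C_G(M)\le K$. As $N_B$ is self-centralising, $C_G(M)=M$.

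Each non-zero vector of $N_B$ lies in $A(B,C)$ for a proportion $(p^a-1)/(p^e-1)<1/2$ of the parts $C\ne B$. Hence a non-zero element of $M$ is trivial on fewer than $n/2$ parts.

Choose $j=\lceil\log_2v\rceil+1$ parts $C_1,\dots,C_j$ independently at random, and set $A(B,B)=0$. For each $B$, the probability that $\bigcap_iA(B,C_i)\ne0$ is less than $v2^{-j}\le1/2$. So for some choice this intersection is zero for at least $n/2$ parts $B$. An element of $M$ that is trivial on every $C_i$ is trivial on all these parts, and is therefore zero. Thus $|M|\le v^j$.\qed

Since $n\le|G/M|\le|\GL(M)|$, the lemma bounds $n$ in terms of $v$. For the rest of the section we assume that $n$ exceeds a sufficiently large constant $n_0$. Then $v$ is large too, and $Y$ has type I or II.

\begin{lemma}\label{lem-proj}
Either $G^\B$ is affine in characteristic $p$, or the following holds. The socle of $G^\B$ is $\PSL(d,q)$ with $d\ge3$ and $q$ a power of $p$. Moreover $L=\SL(d,q)$ maps onto the soluble residual of $G/M$, and we may identify $\B$ with the set of $1$-spaces of $E=\F_q^d$ so that one of these holds, $L$-equivariantly:
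\begin{enumerate}
\item[(i)] $d\ge4$, $N_B=E/B$, and the components of each $m\in M$ satisfy $m_B\equiv m_C\pmod{B+C}$;
\item[(ii)] $N_B$ is the space of bilinear maps $B\times E/B\to\F_q$, and the components of each $m\in M$ satisfy $m_B(x,y)+m_C(y,x)=0$ for $x\in B$, $y\in C$.
\end{enumerate}
In (i) we have $N_{BC}=E/(B+C)$, and in (ii) we have $|N_{BC}|=q$.
\end{lemma}

\proof
We first note that a reducible normal subgroup $J$ of $Y$ is a cyclic group of scalars. In type II this holds because $J$ must centralise $H_1$. In type I, suppose that $J$ contains an element $\sigma$ outside $Y_0=Y\cap\GL(1,v)$. Then $J$ contains $[Y_0,\sigma]$. If $e\ge3$, this group contains an element whose order is a primitive prime divisor of $p^e-1$. If $e=2$, it has order at least $(p+1)/2$ and consists of elements of norm 1. In both cases it is irreducible, a contradiction.

This applies to the kernel of $Y$ on $\Omega$, and so to the group induced by $K$. An element of $K$ that is trivial on $N_B$ is trivial on the quotient $N_{BC}$ of $N_C$, and hence on $N_C$. Thus $K/M$ is a cyclic $p'$-group.

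Suppose that $G^\B$ has an abelian socle $W$ of order prime to $p$. The group $G^\B$ acts by conjugation on $\End_K(M)$. This algebra contains a projection onto $M_{(B)}$, so $W$ acts non-trivially on it. Over an extension field, all $n-1$ non-trivial characters of $W$ then occur. So $n-1\le(\dim M)^2\le(2\log_2n+2)^4$, which is false for large $n$.

Now let the socle $S$ of $G^\B$ be simple. The action of $G(B)$ on $\Omega$ is a quotient of its action on $\B\setminus\{B\}$. If $S$ is $A_n$ or $\Sp(2d,2)$, the latter action is primitive. Then $Y$ has a composition factor $A_b$ or $\Omega^\pm(2d,2)$, contrary to (F2).

If $S$ has rank one, then $Y$ is soluble and has type I. As $U$ is transitive on $\Omega$, the group $U/\Phi(U)$ is a chief factor of the metacyclic group $Y$. So $S=\PSL(2,q)$ with $q$ prime. Since $Y_0$ centralises this chief factor, $(q-1)/2\le e<2\log_2n$, which is again false.

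Hence $S=\PSL(d,q)$ with $d\ge3$. The only non-trivial block system for $G(B)$ on $\B\setminus\{B\}$ is given by the lines through $B$. The group $Y^\Omega$ cannot be the whole group $G(B)^\B$, since in type II the soluble residual centralises the soluble radical. So $\Omega$ corresponds to these lines. By (F2), $H_1=\SL(d-1,q)$, $v=q^{d-1}$, and $q$ is a power of $p$.

The soluble residual of $G/M$ centralises $K/M$, so it is a quotient of $L$. The group $O_p(L(B))$ acts trivially on $N_B$, and $\SL(d-1,q)$ acts naturally or dually. So $N_B$ is $(E/B)\otimes B^a$ or $(E/B)^*\otimes B^a$, where $B^a$ is a power of the character of $L(B)$ on $B$. When $d=3$ the two forms coincide, and we use the second. The subspace $A(B,C)$ is the unique proper non-zero $L(B,C)$-submodule. It is the image of $C$ in the first case and the annihilator of $C$ in the second.

In the first case $N_{BC}$ is isomorphic both to $E/(B+C)\otimes B^a$ and to $E/(B+C)\otimes C^a$. The resulting isomorphism commutes with $\SL(d-2,q)$, so it is a scalar $\gamma$. It also commutes with the diagonal matrices, so $B^a$ is trivial. Thus $m_B\equiv\gamma m_C\pmod{B+C}$, and $\gamma$ is the same for all pairs. Three collinear points give $\gamma^2=\gamma$. This is (i).

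In the second case each $m\in M$ gives a function $f_m(x,y)$ on $E^\#\times E$. It is linear in $y$, homogeneous of some fixed degree in $x$, and zero when $y\in\la x\ra$. For independent $x\in B$ and $y\in C$, the maps $m\mapsto f_m(x,y)$ and $m\mapsto f_m(y,x)$ are onto $\F_q$ and have the same kernel $M_{(B)}+M_{(C)}$. So $f_m(y,x)=\gamma(f_m(x,y))$ for an additive bijection $\gamma$ of $\F_q$. As $L$ is transitive on independent pairs, $\gamma$ does not depend on $(x,y)$. The equation holds for dependent pairs too. Hence $f_m$ is biadditive with $f_m(x,x)=0$. It is therefore an alternating bilinear form, and (ii) holds.\qed

To deal with (ii) we need the invariant quadratic forms on the Hamming code $R$.

\begin{lemma}\label{lem-forms}
Let $d\ge4$, or let $d=3$ and $q>3$. The $L$-invariant quadratic forms on $R$ are spanned by $\fq_1$ and $\fq_2$ if $q=2$, by $\fq_1$ if $q=3$, and by $\fq_Q$ if $q>3$ and $(d,p)$ is $(3,3)$ or $(4,2)$. In all other cases the only such form is zero.
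\end{lemma}

\proof
The listed forms are linearly independent on $R$, so it suffices to bound the dimension. Let $\fq$ be invariant, with polar form $\fb$. The code $R$ is spanned by the words $\tau(x,y)=[x]+[y]-[x+y]$ with $x,y$ independent.

Fix $\tau=\tau(x,y)$, and let $\Pi$ be the span of $x$ and $y$. The functional $\fb(\tau,\cdot)$ on $R$ is given by a function $f_\tau$ on $E$ that is homogeneous of degree 1, and is unique up to adding a linear function. Every element of $\GL(\Pi)$ extends to an element of $L$. A scalar $\l$ on $\Pi$ multiplies $\tau$ by $\l$. In particular $\fq(\tau)=0$ if $q>3$. So for $q>2$ the form $\fq$ is determined by $\fb$.

Suppose that $d\ge4$, and consider $\fb(\tau(x,y),\tau(z,w))$ for independent $x,y,z,w$. If $d\ge5$, this is a constant $\gamma$, and scaling $\Pi$ shows that $\gamma=0$ unless $q=2$. If $d=4$, it is a function $g$ of the determinant with $g(\l^2\delta)=\l g(\delta)$. So it vanishes for odd $p$, and is determined by $\gamma=g(1)$ for $p=2$. Thus these values account for at most one dimension, and only when $q=2$ or $(d,p)=(4,2)$. Assume that they all vanish.

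Then $f_\tau(z+w)=f_\tau(z)+f_\tau(w)$ whenever $z$ and $w$ are independent modulo $\Pi$. For $u\in\Pi$ it follows that $f_\tau(u+z)-f_\tau(z)$ does not depend on $z\notin\Pi$. Replacing $f_\tau(u)$ by this value gives a linear function: to check additivity on any pair, add a third vector that is independent of it modulo $\Pi$. So there is a unique choice of $f_\tau$ that vanishes off $\Pi$. By uniqueness, $f_{\tau^h}(u^h)=f_\tau(u)$ for $h\in\GL(\Pi)$. Taking $h=\l$ gives $\l^2f_\tau=f_\tau$, so $\fb=0$ if $q>3$.

If $q=3$, the permutations of $x,y,-x-y$ fix $\tau$. So $f_\tau$ takes one value on these three vectors and vanishes at $x-y$, which leaves at most one dimension. If $q=2$, then $f_\tau$ is constant on $\Pi^\#$, and the constant equals $\fb(\tau,\tau)=0$. So $\fb=0$, and $\fq$ is determined by $\fq(\tau)$. This gives the required bounds for $d\ge4$.

Now let $d=3$ and $q>3$. Scaling $\Pi$ shows that $\fb$ vanishes on pairs of words supported in $\Pi$. So we may take $f_\tau=0$ on $\Pi$. Fix $z\notin\Pi$, and for $u\in\Pi$ put
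\[
a_\tau(u)=f_\tau(z+u)-f_\tau(z)=-\fb(\tau,\tau(u,z)).
\]
This function determines $f_\tau$ up to a linear function. It is additive, by invariance under the transvections with axis $\Pi$. Let $h\in\GL(\Pi)$ have determinant $\delta$, and extend it to $L$ by $z\mapsto\delta^{-1}z$. Invariance gives
\[
a_{\tau^h}(\delta u^h)=\delta\,a_\tau(u).
\]
Take $h$ of order 3 permuting $x,y,-x-y$. Then $a_\tau$ vanishes on $\Pi(h-1)$, which is $\Pi$ if $p\ne3$. In that case $\fb=0$. If $p=3$, then $a_\tau$ vanishes on the span of $x-y$. Taking $h=\l$ gives $a_\tau(\l^3u)=\l a_\tau(u)$. So $a_\tau$, and with it $\fb$, is determined by the single value $a_\tau(x)$.\qed

\begin{proposition}\label{prop-unf}
If $n>n_0$ and $G^\B$ is not affine in characteristic $p$, then $\G$ or $\G^*$ is in one of lines $4$--$7$ of Table~$\ref{tab3}$.
\end{proposition}

\proof
Apply Lemma~\ref{lem-proj}, and choose an origin in each part so as to identify $B$ with $N_B$. The $M$-orbits on $B\times C$ are the fibres of a map to $N_{BC}$. This map sends $(f,f')$ to $f-f'$ modulo $B+C$ in case (i), and to $f(x,y)+f'(y,x)$ in case (ii).

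The group $G(B,C)$ acts affinely on the set $N_{BC}$ of orbits. It is intransitive, because $\G\ne K_{n[v]}$. Its linear part has as a normal subgroup the image of $L(B,C)$, which is $\GL(d-2,q)$ in case (i) and $\GL(1,q)$ in case (ii). So the affine group contains no non-trivial translation. If $q>2$, its normal subgroup of scalars gives a unique fixed point $c(B,C)$. If $q=2$ in case (i), there is a unique fixed point by (F3), as $d$ is large. If $q=2$ in case (ii), we let $c(B,C)$ be the orbit consisting of arcs.

In every case the fibres over the points $c(B,C)$ form a $G$-invariant graph $\G_0$. As the linear part is transitive on non-zero vectors, $\G$ is $\G_0$ or $\G_0^*$. Since $G$ preserves $\G_0$, each element of $L$ changes $c$ only by a change of origins.

In case (ii), $c$ is a symmetric function $c(x,y)$ of independent vectors that is homogeneous of degree 1 in each. So $\G_0=\G(\fq)$, where $\fq=\sum_{i<j}\l_i\l_jc(x_i,x_j)$. By Lemma~\ref{lem-R}, $\fq|_R$ is $L$-invariant. Lemma~\ref{lem-forms} and Example~\ref{ex-q} now give lines 5--7.

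In case (i) we have $c(C,B)=-c(B,C)$. The sum $c(B,C)+c(C,D)+c(D,B)$ in $E/(B+C+D)$ does not depend on the origins. So it is fixed by $L(B,C,D)$, and hence is zero, since $(d,q)\ne(4,2)$. Therefore, for each $\varphi\in E^*$, we can choose scalars $s_B(\varphi)$, for $B\le\ker\varphi$, with
\[
\varphi(c(B,C))=s_B(\varphi)-s_C(\varphi).
\]
We make the choice so that $s_B(\l\varphi)=\l s_B(\varphi)$.

The quantity $\epsilon(\varphi,\psi)=s_B(\varphi)+s_B(\psi)-s_B(\varphi+\psi)$ is the same for all $B\le\ker\varphi\cap\ker\psi$. Any three functionals have a common zero in $E^\#$, because $d\ge4$. So $\epsilon$ satisfies (\ref{cocycle}), and it defines a vector space extension of $E^*$ by $\F_q$. This extension splits. Hence $\epsilon(\varphi,\psi)=\eta(\varphi)+\eta(\psi)-\eta(\varphi+\psi)$ for some function $\eta$ that is homogeneous of degree 1.

Each $s_B-\eta$ is now linear on the annihilator of $B$, and so is an element of $E/B$. Taking these elements as the new origins makes $c=0$. Then $f\in E/B$ and $f'\in E/C$ are adjacent in $\G_0$ exactly when these two affine lines meet. This is line 4.\qed

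We can now assemble the proof of Theorem~\ref{main}. If $K=1$, use Proposition~\ref{prop-triv}. If $K\ne1$, then by Lemma~\ref{lem-as} we may assume that $k=v$, that $G(B)^B$ is affine and that $\G\ne K_{n[v]}$. If $K_{(B)}=1$, then Propositions~\ref{prop-KM}, \ref{prop-central} and~\ref{prop-pp} give one of (a), (c), (d), (e) or (g). If $K_{(B)}\ne1$, then $p$ divides $t$, and Lemma~\ref{lem-dim} and Proposition~\ref{prop-unf} give (c), (f) or (g). This proves the theorem, and leaves the following question.

\begin{problem}
Determine the graphs in case {\rm(g)} of Theorem~$\ref{main}$.
\end{problem}

\end{document}
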